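\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\BFF}{\mathtt{BFF}_2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rf}{\mathcal{R}_{+\vec f}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Js}[1]{\mathcal{J}^{\mathsf{s}}_{#1}}
\newcommand{\Jc}[1]{\mathcal{J}^{\mathsf{c}}_{#1}}
\newcommand{\sz}[1]{\llbracket #1\rrbracket^{\mathsf{s}}}
\newcommand{\cs}[1]{\llbracket #1\rrbracket^{\mathsf{c}}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\enc}[1]{\underline{#1}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\word}{\mathsf{word}}
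\newcommand{\stack}{\mathsf{stack}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\unload}{\mathsf{unload}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Ora}{\mathsf{S}}
\newcommand{\eval}{\mathit{eval}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\append}{\mathit{append}}

\title{A Short Proof of the Characterization of Basic Feasible
Functionals by Cost--Size Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The class $\BFF$ of type-two basic feasible functionals extends polynomial
time to computations whose inputs include functions. Baillot, Dal Lago, Kop
and Vale proved that its members are exactly the functionals computed by
finite orthogonal second-order rewriting systems with a polynomially bounded
cost--size interpretation. We give a shorter, self-contained proof of their
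theorem, for functionals of every rank. For soundness, we let the
interpretation pay for the length of oracle answers, after which one induction
on an evaluator suffices. For completeness, we build a machine that halts from
every configuration, and interpret each of its states by the worst run
starting there. No second-order polynomial has to be computed by rewriting.
\end{abstract}

\section{Introduction}

Implicit computational complexity describes complexity classes by conditions
on programs. In term rewriting, a standard condition of this kind is the
existence of an interpretation under which every rule decreases. Suitable
polynomial interpretations capture the class $\FP$ of polynomial time
functions in this way~\cite{BCMT}.

When programs also receive functions as inputs, the role of $\FP$ is played by
the class $\BFF$. It goes back to Mehlhorn~\cite{Meh}, and Kapron and
Cook~\cite{KC} described it by oracle Turing machines with second-order
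polynomial running time. Baillot, Dal Lago, Kop and Vale~\cite{BDKV} brought
the interpretation method to this level. They showed that a functional is in
$\BFF$ if and only if it is computed by a finite orthogonal simply-typed
rewriting system with a polynomially bounded cost--size interpretation.

Both directions of their proof need substantial machinery. Soundness combines
a small-step compatibility theorem, a bound on oracle queries obtained by
building an artificially slow oracle, and term graph rewriting. Completeness
runs a machine against a clock. The rewriting system logs the queries,
re-evaluates a second-order polynomial after each of them, and subtracts a
counter whose sizes are ordered in reverse. An explicit interpretation must
then be found and verified for all of these rules. This paper proves the same
theorem without these constructions.

\paragraph{Contributions}
We keep the definitions and the statement of~\cite{BDKV}, and use none of the
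results of that paper.
\begin{itemize}
\item We derive soundness from a single lemma about a recursive evaluator.
  A change in the cost assigned to oracles makes a separate bound on queries
  unnecessary, and an append-only table takes the place of graph rewriting.
\item We prove completeness by a different method. A stack machine is
  translated into rules, instruction by instruction, and its states are
  interpreted by maxima over runs. The transition rules are all oriented for
  one reason: a run becomes more expensive when a step is put in front of it.
\item We treat any number of function and word arguments. The proofs
  in~\cite{BDKV} are written for one argument of each kind.
\end{itemize}
Beyond the definitions, we rely only on K\H{o}nig's lemma and on elementary
facts about rewriting and Turing machines. In particular, we use no other
characterization of $\BFF$.

\paragraph{Related Work}
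The closest work is~\cite{BDKV}, together with its conference
version~\cite{BDKVc} and the call-by-value variant in Vale's
thesis~\cite[Chapter~6]{Val}. We know of no other proof of the theorem. The
interpretations it concerns are due to Kop and Vale~\cite{KV21,KV23}. Our size
interpretation for oracles is taken from~\cite{BDKV}.

Several of our ingredients are known from other settings. Charging an oracle
call by the length of its answer is the convention of Kapron and
Cook~\cite{KC} for machines. Sharing is the usual way to implement rewriting
with polynomial overhead~\cite{DLM,AM}, and it also underlies the graph
rewriting in~\cite{BDKV}. Describing a functional by the map from past answers
to the next query is classical; see for instance van Oosten~\cite{vO}. To time
this map we complete a finite set of answers by the empty word, an argument
found in~\cite{Coo,KC,KS} and used for the clock in~\cite{BDKV}. Machines that
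halt from every configuration were considered by Davis~\cite{Dav}, and the
loops by which we obtain them are in the style of~\cite{MR,KN}.
Bonfante~\cite{Bon} interprets constructors on finite nonempty sets ordered by
inclusion, as we do for stacks. Finally, measuring a terminating program by
its longest run is a folklore device in termination proofs. Our contribution
is to combine these ideas so that the second-order clock is no longer needed.

\paragraph{Outline of the Paper}
Sections~\ref{sec:prelim} and~\ref{sec:int} fix the notions of rewriting,
feasibility and interpretation. Section~\ref{sec:main} states the theorem. Its
two directions are proved in Sections~\ref{sec:sound} and~\ref{sec:complete},
which are independent of each other, and Section~\ref{sec:concl} concludes.

\paragraph{Technical Overview}
The polynomial bound on the main symbol holds for \emph{every} cost function
that may be assigned to its function arguments. For soundness we therefore
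choose a cost that covers the length of the answer. The polynomial then bounds
at once the number of rule applications and the amount of data received from
the oracles (Lemma~\ref{lem:eval}).

For completeness we would like to take the actual cost of a machine as its
interpretation. There are two obstacles. An interpretation must be finite on
all configurations, including unreachable ones. Moreover, it knows an oracle
only through a bound on the length of its answers, so it must allow different
answers to the same query. One construction removes both obstacles
(Lemma~\ref{lem:robust}): the machine stores only its input and a list of
answers, and finds each new query by replaying the computation from the start.
Any list whatsoever is consistent with some oracle, so the original time bound
always applies.

\section{Preliminaries}\label{sec:prelim}

The definitions in Sections~\ref{sec:prelim}--\ref{sec:main} are those
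of~\cite{BDKV}.

\subsection{Higher-Order Rewriting}

Simple types are built from base types with $\Rightarrow$. Base types have
order $0$, and the order of $\sigma\Rightarrow\tau$ is
$\max(1+\mathrm{ord}(\sigma),\mathrm{ord}(\tau))$. Variables have types of
order at most $1$. Function symbols have types of order at most $2$ and take
their functional arguments first. \emph{Terms} are formed by well-typed
application. Thus each term reads $h\,s_1\cdots s_n$, where $n\ge0$, the head
$h$ is a variable or a symbol, and each $s_j$ has order at most $1$. A term
without variables is \emph{ground}.

A \emph{rule} $\ell\to r$ consists of two terms of the same base type, where
the head of $\ell$ is a symbol and every variable of $r$ occurs in $\ell$. A
\emph{simply-typed term rewriting system} (STRS) is a set $\R$ of rules over a
signature. It is \emph{orthogonal} if no left-hand side repeats a variable and
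no term is an instance of the left-hand sides of two distinct rules. A
\emph{redex} is an instance $\ell\delta$ of a left-hand side, and a
\emph{normal form} is a term containing no redex. We call ground normal forms
\emph{values}. Reduction is innermost: a step $s\to t$ replaces a subterm
$\ell\delta$ of $s$ by $r\delta$, provided that no proper subterm of
$\ell\delta$ is a redex.

In an orthogonal STRS, a term reduces to at most one normal form. Indeed,
distinct innermost redex occurrences are disjoint, and each can be contracted
in only one way. So two different one-step reducts of a term have a common
one-step reduct, which implies confluence.

\subsection{Basic Feasible Functionals}

Let $W=\{0,1\}^*$, with empty word $\varepsilon$, and let $W_{\le n}$ be the
set of words of length at most $n$. A \emph{type-2 functional} of rank $(k,l)$
is a map $\Psi\colon(W\to W)^k\times W^l\to W$. The \emph{length} of
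$f\colon W\to W$ is the monotone function
$|f|(n)=\max\{|f(u)| : u\in W_{\le n}\}$. Throughout, ``monotone'' means
weakly monotone, and $|\vec f|$ and $|\vec w|$ denote tuples of lengths.

An \emph{oracle Turing machine} (OTM) is a deterministic multi-tape machine
with a query tape and an answer tape, both initially blank, for each of its
oracles $f_1,\dots,f_k$. A query to $f_i$ takes one step, which erases the
word $u$ on the $i$th query tape and puts $f_i(u)$ on the $i$th answer tape.

\emph{Second-order polynomials} are built from natural numbers and number
variables by sums, products and applications $G(P)$ of function variables.
They are closed under substitution for either kind of variable. On monotone
functions, their values are monotone in all arguments. The word ``polynomial''
on its own refers to an ordinary polynomial.

\begin{definition}
A functional $\Psi$ belongs to $\BFF$ if there are an OTM $M$ and a
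second-order polynomial $P$ such that, for all oracles $\vec f$ and inputs
$\vec w$, the machine $M$ outputs $\Psi(\vec f,\vec w)$ within
$P(|\vec f|,|\vec w|)$ steps.
\end{definition}

\section{Cost--Size Interpretations}\label{sec:int}

For quasi-ordered sets $A$ and $B$, let $A\Longrightarrow B$ be the set of
monotone maps, ordered pointwise. A \emph{cost--size interpretation} first
chooses a nonempty quasi-ordered set $(\Sz_\iota,\sqsupseteq)$ for each base
type $\iota$. This determines the size spaces
$\Sz_{\sigma\Rightarrow\tau}=(\Sz_\sigma\Longrightarrow\Sz_\tau)$ and the cost
spaces
\[
\Cs_\iota=(\Nat,\ge),\qquad
\Cs_{\sigma\Rightarrow\tau}=
\begin{cases}
\Sz_\sigma\Longrightarrow\Cs_\tau & \text{if $\sigma$ has order $0$,}\\
\Cs_\sigma\Longrightarrow\Sz_\sigma\Longrightarrow\Cs_\tau
  & \text{if $\sigma$ has order $1$.}
\end{cases}
\]
It then chooses $\Js{\mathsf f}\in\Sz_\sigma$ and
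$\Jc{\mathsf f}\in\Cs_\sigma$ for each symbol $\mathsf f:\sigma$. A
\emph{valuation} makes the same choices for variables. Under a valuation, the
size $\sz{s}$ and the cost $\cs{s}$ of a term are obtained from these data by
\[
\sz{s\,t}=\sz{s}(\sz{t}),\qquad
\cs{s\,t}=
\begin{cases}
\cs{s}(\sz{t}) & \text{if $t$ has order $0$,}\\
\cs{s}(\cs{t})(\sz{t}) & \text{if $t$ has order $1$.}
\end{cases}
\]
The total cost $\cost(s)$ is the sum of $\cs{t}$ over all occurrences in $s$
of base-type subterms $t$ that are not variables.

\begin{definition}
An interpretation \emph{orients} a rule $\ell\to r$ if
$\sz{\ell}\sqsupseteq\sz{r}$ and $\cs{\ell}>\cost(r)$ under every valuation.
It is \emph{compatible} with $\R$ if it orients every rule of $\R$.
\end{definition}

Let $\gamma$ map the variables of $s$ to ground terms, and consider the
valuation that gives each of them the size and cost of its image. Since the
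clauses above are compositional, the size and cost of $s$ under this valuation
are $\sz{s\gamma}$ and $\cs{s\gamma}$. We write $\cost(s,\gamma)$ for the
total cost of $s$ under this valuation. Hence, for an oriented rule
$\ell\to r$ and a ground instance $\ell\delta$,
\begin{equation}\label{eq:instance}
\sz{\ell\delta}\sqsupseteq\sz{r\delta}
\qquad\text{and}\qquad
\cs{\ell\delta}\ge 1+\cost(r,\delta).
\end{equation}

\section{Between Higher-Order Rewriting and $\BFF$}\label{sec:main}

Words are represented with the symbols $\mathsf o,\mathsf i:\bit$,
$[\,]:\word$ and the infix symbol
$::$ of type $\bit\Rightarrow\word\Rightarrow\word$. For a bit $b$, let
$\hat b$ be $\mathsf o$ if $b=0$ and $\mathsf i$ if $b=1$. Put
$\enc{\varepsilon}=[\,]$ and $\enc{bw}=\hat b::\enc{w}$. Our signatures
contain these four symbols and a main symbol
$\F:(\word\Rightarrow\word)^k\Rightarrow\word^l\Rightarrow\word$.

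Given $f_1,\dots,f_k\colon W\to W$, the system $\Rf$ extends $\R$ with fresh
symbols $\Ora_1,\dots,\Ora_k:\word\Rightarrow\word$ and the \emph{oracle
rules} $\Ora_i\,\enc{u}\to\enc{f_i(u)}$ for all $u\in W$. It is orthogonal
whenever $\R$ is.

\begin{definition}
The symbol $\F$ \emph{computes} $\Psi$ in $\R$ if, for all $\vec f$ and
$\vec w$, the term $\F\,\Ora_1\cdots\Ora_k\,\enc{w_1}\cdots\enc{w_l}$ reduces
to $\enc{\Psi(\vec f,\vec w)}$ in $\Rf$.
\end{definition}

\begin{definition}\label{def:bounded}
A cost--size interpretation is \emph{polynomially bounded} if
\begin{itemize}
\item $\Sz_\word=(\Nat,\ge)$, and $\Js{::}(x,y)=x+y+c$ for a constant $c\ge1$
  (so sizes of bits are natural numbers);
\item the cost interpretations of $\mathsf o$, $\mathsf i$, $[\,]$ and $::$
  are identically $0$;
\item $\Jc{\F}(d_1,g_1,\dots,d_k,g_k,n_1,\dots,n_l)$ is bounded by a
  second-order polynomial in the cost functions $\vec d$, the size functions
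  $\vec g$ and the sizes $\vec n$.
\end{itemize}
\end{definition}

\begin{theorem}[Baillot, Dal Lago, Kop and Vale~\cite{BDKV}]\label{thm:main}
For every type-2 functional $\Psi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Psi\in\BFF$.
\item[(ii)] $\F$ computes $\Psi$ in some finite orthogonal STRS that is
  compatible with a polynomially bounded cost--size interpretation.
\end{enumerate}
\end{theorem}

\section{Soundness}\label{sec:sound}

In this section we fix $\R$ and an interpretation as in
Theorem~\ref{thm:main}(ii). We extend the interpretation to the oracles, bound
the work of an evaluator, and run that evaluator on an OTM.

\subsection{Paying for Oracle Answers}

Put $\mu=c+\max(\Js{\mathsf o},\Js{\mathsf i})$ and $\nu=\Js{[\,]}$, so that
$|u|\le\sz{\enc{u}}\le\mu|u|+\nu$ for every word $u$. Given $\vec f$, we set
\[
\Js{\Ora_i}(n)=\mu\cdot|f_i|(n)+\nu,
\qquad
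\Jc{\Ora_i}(n)=1+|f_i|(n).
\]
Let the \emph{price} of a rule of $\R$ be $1$, and let the price of the oracle
rule $\Ora_i\,\enc{u}\to\enc{f_i(u)}$ be $1+|f_i(u)|$. Then each rule
$\ell\to r$ of $\Rf$, of price $p$, satisfies
\begin{equation}\label{eq:price}
\sz{\ell\delta}\sqsupseteq\sz{r\delta}
\qquad\text{and}\qquad
\cs{\ell\delta}\ge p+\cost(r,\delta)
\end{equation}
for all ground instances $\ell\delta$. For the rules of $\R$ this
is~\eqref{eq:instance}. For oracle rules it holds because
$|f_i|(\sz{\enc{u}})\ge|f_i(u)|$ and encoded words have total cost $0$.

\subsection{Evaluating Terms}

Let $s=h\,s_1\cdots s_n$ have order at most $1$, and let $\gamma$ map its
variables to values of $\Rf$. The procedure $\eval(s,\gamma)$ works as
follows.
\begin{enumerate}
\item Compute $v_j=\eval(s_j,\gamma)$ for $j=1,\dots,n$, and form
  $t=(h\gamma)\,v_1\cdots v_n$.
\item If $t=\ell\delta$ for a rule $\ell\to r$ of $\Rf$, then \emph{fire} this
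  rule, that is, return $\eval(r,\delta)$. Otherwise return $t$.
\end{enumerate}

\begin{lemma}\label{lem:eval}
The call $\eval(s,\gamma)$ returns a value $v$ with $s\gamma\to^*v$, and the
prices of all its firings add up to at most $\cost(s,\gamma)$. Moreover
$\sz{s\gamma}\sqsupseteq\sz{v}$, and $\cs{s\gamma}\ge\cs{v}$ if $s$ has
order~$1$.
\end{lemma}

\begin{proof}
We use induction on $\cost(s,\gamma)$, and within that on the length of $s$.
Each $s_j$ is shorter than $s$ and has $\cost(s_j,\gamma)\le\cost(s,\gamma)$,
so the claim holds for the calls in step~1. Thus $s\gamma\to^*t$, and
monotonicity of the interpretations of $h\gamma$ gives
\begin{equation}\label{eq:mono}
\sz{s\gamma}\sqsupseteq\sz{t}
\qquad\text{and}\qquad
\cs{s\gamma}\ge\cs{t}.
\end{equation}
A proper subterm of $t$ either has functional type, or lies within some $v_j$,
or, when $h$ is a variable, lies within the value $h\gamma$. In no case is it
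a redex. So if $t$ is not a redex, it is a value. The price paid is then at
most $\sum_j\cost(s_j,\gamma)\le\cost(s,\gamma)$, and \eqref{eq:mono}
completes this case.

Now let $t=\ell\delta$ for a rule $\ell\to r$ of price $p$. Then
$t\to r\delta$ is an innermost step, and $\delta$ maps the variables of $\ell$
to values. The term $s$ has base type, and it is not a variable, since $t$
would otherwise be a value. By \eqref{eq:mono} and~\eqref{eq:price},
\[
\cost(s,\gamma)=\cs{s\gamma}+\sum_j\cost(s_j,\gamma)
\;\ge\; p+\cost(r,\delta)+\sum_j\cost(s_j,\gamma).
\]
As $p\ge1$, the induction hypothesis applies to $\eval(r,\delta)$, and the
right-hand side bounds the total price. The value $v$ returned satisfies
$s\gamma\to^*t\to r\delta\to^*v$ and
$\sz{s\gamma}\sqsupseteq\sz{t}\sqsupseteq\sz{r\delta}\sqsupseteq\sz{v}$.
\end{proof}

\begin{theorem}[Soundness]
In Theorem~\ref{thm:main}, (ii) implies (i).
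\end{theorem}

\begin{proof}
Let $s_0=\F\,G_1\cdots G_k\,y_1\cdots y_l$, and let $\gamma_0$ map $G_i$ to
$\Ora_i$ and $y_j$ to $\enc{w_j}$. These terms are values: $\Ora_i$ has
functional type, and a symbol of cost $0$ cannot head the left-hand side of an
oriented rule. By Lemma~\ref{lem:eval} and uniqueness of normal forms,
$\eval(s_0,\gamma_0)$ returns $\enc{\Psi(\vec f,\vec w)}$. Its total price is
at most
\[
\cost(s_0,\gamma_0)\le
\Jc{\F}\bigl(\Jc{\Ora_1},\Js{\Ora_1},\dots,\Jc{\Ora_k},\Js{\Ora_k},\,
\mu|w_1|+\nu,\dots,\mu|w_l|+\nu\bigr)\le D(|\vec f|,|\vec w|),
\]
where the second-order polynomial $D$ results from substituting these
arguments into the bound on $\Jc{\F}$. Put
$N=1+\sum_j|w_j|+D(|\vec f|,|\vec w|)$. It suffices to run the evaluator on an
OTM in time polynomial in $N$. The constants below depend only on $\R$, $k$
and $l$.

The machine keeps a table of cells. A cell holds a symbol, or the addresses of
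two earlier cells, in which case it denotes their application. Cells are
appended and never changed. Ground terms are passed by address, so a
substitution is a bounded tuple of addresses. The recursion stack is kept on
another tape. When an oracle rule fires, its right-hand side is already a
value, and the machine appends it directly to the table.

Every call of $\eval$ then corresponds to a subterm occurrence in $s_0$, or in
the right-hand side of one of at most $N$ firings of rules of $\R$. Since $\R$
is finite, there are $O(N)$ calls, and each appends $O(1)$ cells to form $t$.
The inputs take $O(N)$ cells. So do all oracle answers together, because their
lengths are included in the price. The table therefore has $O(N)$ cells.

Matching $t$ against the rules of $\R$ inspects $O(1)$ cells, as left-hand
sides do not repeat variables and no equality tests are needed. If
$t=\Ora_i\,v$, the machine follows the list $v$ to test whether it encodes a
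word, and if so submits that word to $f_i$. Addresses decrease along the list,
so this inspects $O(N)$ cells. The final output is read in the same way.
Altogether the machine makes $O(N^2)$ accesses to a table and a stack of
$O(N)$ entries, which takes time polynomial in $N$.
\end{proof}

\section{Completeness}\label{sec:complete}

Let $\Psi\in\BFF$ have rank $(k,l)$. We first compute $\Psi$ by a stack
machine with a strong termination property. We then write this machine as an
STRS and read an interpretation off its runs.

\subsection{Robust Stack Machines}

A \emph{stack machine} has $m\ge l$ stacks $x_1,\dots,x_m$, each holding a
word with its top on the left, and finitely many states. Each state carries
one instruction, of one of the following forms.
\begin{itemize}
\item \emph{Push} the bit $b$ on $x_j$ and go to $q'$.
\item \emph{Pop} $x_j$, going to $q^b$ if the bit $b$ was removed and to
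  $q^\varepsilon$ if $x_j$ was empty.
\item \emph{Call} the $i$th oracle, replacing $x_j$ by $f_i(x_j)$, and go to
  $q'$.
\item \emph{Halt} with output $x_j$.
\end{itemize}
A \emph{configuration} is a state together with $m$ words. The initial
configuration on $\vec w$ consists of a start state $q_0$ and the words
$w_1,\dots,w_l,\varepsilon,\dots,\varepsilon$.

Let $g_1,\dots,g_k\colon\Nat\to\Nat$ be monotone. A \emph{$\vec g$-run} is a
sequence of configurations that starts anywhere and follows the instructions,
except that a call of the $i$th oracle on $u$ may return any word of length at
most $g_i(|u|)$. This choice is made afresh at each call. In particular, the
actual run with oracles $\vec f$ is an $|\vec f|$-run.

\begin{definition}
A stack machine is \emph{robust} if there is a second-order polynomial $Q$
such that, for all monotone $\vec g$:
\begin{enumerate}
\item[(R1)] there is no infinite $\vec g$-run;
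\item[(R2)] in every $\vec g$-run from the initial configuration on any
  $\vec w$, the number of steps and the length of every stack are at most
  $Q(\vec g,|\vec w|)$.
\end{enumerate}
\end{definition}

\begin{example}
Consider a machine that asks the same query twice, and loops if exactly one of
the two answers is empty. It halts quickly with every oracle, yet it violates
(R1). So does any machine with an unreachable infinite loop.
\end{example}

For computations without oracles, termination from every configuration is easy
to arrange.

\begin{lemma}\label{lem:assign}
Let $\varphi\in\FP$. An assignment $y:=\varphi(\vec x)$ between stacks, where
$y$ may occur in $\vec x$, can be implemented by a block of push and pop
instructions, with scratch stacks of its own, such that:
\begin{enumerate}
\item[(a)] from any of its states and with any stack contents, the block
  reaches its exit;
\item[(b)] from its entry, the block performs the assignment, leaves its
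  scratch stacks empty and changes nothing else, in time polynomial in the
  total length of the stacks at entry.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only sequencing, branching on a pop, and loops ``while a bit can be
popped from $z$, do $B$'' in which $B$ contains no push on $z$. Every block of
this form satisfies (a), by induction on its structure: a pass through $B$
that is under way will end, and each further pass shortens~$z$.

One such loop empties a stack. Two of them push a copy of one stack on
another, by moving it to an empty scratch stack and then moving each bit back
to both. Repeating this once for each bit of a second copy squares a length.

Take a one-tape Turing machine that computes $\varphi$ within $(n+2)^{2^e}$
steps, where $n$ is the total length of $\vec x$ and $e$ is a constant. Hold
its tape on two stacks and its state on a third, using bit strings of fixed
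length for symbols and states. One step of the machine is then a loop-free
block, which we let do nothing once the machine has halted. Our block empties
its scratch stacks and copies $\vec x$ to the tape. It builds a stack $z$ of
length $(n+2)^{2^e}$ by $e$ squarings, and performs one step for each bit of
$z$. Finally it empties $y$, copies the output to $y$, and empties the scratch
stacks again. This gives (b).
\end{proof}

\begin{lemma}\label{lem:robust}
Every $\Psi\in\BFF$ is computed by a robust stack machine.
\end{lemma}

\begin{proof}
Let the OTM $M$ compute $\Psi$ in time $P$. We regard a query of $u$ to the
$i$th oracle as a pair $(i,u)$. Given inputs $\vec w$ and any list of words
$A=(a_1,\dots,a_n)$, the \emph{replay} of $A$ runs $M$ on $\vec w$ and answers
the $j$th distinct query by $a_j$, each time that query is asked. It stops
when $M$ halts or is about to ask an $(n+1)$st distinct query. Define
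\[
\nxt(\vec w,A)=
\begin{cases}
0u & \text{if the replay halts with output $u$,}\\
1^i0u & \text{if the replay stops at the query $(i,u)$.}
\end{cases}
\]
Let $\vec f^A$ be the oracles that give the answers used in the replay, and
answer $\varepsilon$ to all other queries. The replay is an initial segment of
the run of $M$ on $\vec w$ with these oracles. Each query of $M$ takes a step,
as does writing each of its bits. Hence, for every
$T\ge P(|\vec f^A|,|\vec w|)$,
\begin{equation}\label{eq:replay}
\text{the replay has at most $T$ steps, and if it stops at $(i,u)$ then
$n<T$ and $|u|\le T$.}
\end{equation}
Each $|f^A_i|$ is bounded by the constant function with value $\sum_j|a_j|$.
So we may take $T$ polynomial in $\sum_j|a_j|$ and $|\vec w|$, which shows
that $\nxt\in\FP$. Here we code lists by words in a standard way, with
$\varepsilon$ coding the empty list, and we read every word that is not a code
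as the empty list too. The function $\append$, which adds a word at the end of
a list, is also in $\FP$.

Our machine keeps $\vec w$ on its first $l$ stacks and has two further stacks
$A$ and $y$, besides scratch stacks. It repeats the following \emph{round}:
\begin{quote}
$y:=\nxt(\vec w,A)$;\\
pop the prefix $1^i0$, where $0\le i\le k$, from $y$;\\
if $i=0$ then halt with output $y$, else $y:=f_i(y)$;\\
$A:=\append(A,y)$.
\end{quote}
The first and last lines are blocks from Lemma~\ref{lem:assign}. The second
line makes at most $k+1$ pops, and halts if it finds no such prefix.

To prove (R1), consider any $\vec g$-run. By Lemma~\ref{lem:assign}(a), it is
finite or reaches the beginning of a round. In the latter case, let $\vec w$
be the contents of the first $l$ stacks at that moment, and let $\beta$ bound
the lengths of the entries then in $A$. From there on, all blocks behave as in
Lemma~\ref{lem:assign}(b), and at the beginning of every round
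\[
|f^A_i|(n)\le\beta+g_i(n)\qquad\text{for all $i$ and $n$.}
\]
Indeed, this holds at first by the choice of $\beta$. A round whose replay
stops at $(i,u)$ changes $\vec f^A$ only at that query, where the new answer
has length at most $g_i(|u|)$. As $g_i$ is monotone, the inequality is
preserved. Thus \eqref{eq:replay} applies to all these rounds with the same
number $T=P(\beta+g_1,\dots,\beta+g_k,|\vec w|)$. A round that calls an oracle
starts with fewer than $T$ entries in $A$ and adds one. So there are at most
$T+1$ rounds, and the run is finite.

For (R2), the run starts with $A$ empty, so we can take $\beta=0$ and
$T=P(\vec g,|\vec w|)$. Put $K=1+\sum_j|w_j|+T+\sum_i g_i(T)$. There are at
most $K$ rounds. By~\eqref{eq:replay} each query has length at most $T$, so
each answer has length at most $K$. Whenever a block is entered, the stacks
hold only $\vec w$, the list of earlier answers and the latest answer, if any.
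By Lemma~\ref{lem:assign}(b), the number of steps and all stack lengths are
therefore bounded by a fixed polynomial in $K$. This is a second-order
polynomial in $\vec g$ and $|\vec w|$.

Finally, the actual run with oracles $\vec f$ halts by (R1). In this run $A$
lists the true answers to the first distinct queries of $M$. The last replay
is thus the whole run of $M$ with $\vec f$, and the output is
$\Psi(\vec f,\vec w)$.
\end{proof}

\subsection{Encoding Instructions as Rules}\label{sec:rules}

Fix a robust stack machine for $\Psi$. We add a base type $\stack$, the
symbols
\begin{gather*}
\nil:\stack,\qquad \cons_0,\cons_1:\stack\Rightarrow\stack,\\
\load:\word\Rightarrow\stack,\qquad \unload:\stack\Rightarrow\word,
\end{gather*}
and a symbol $q:(\word\Rightarrow\word)^k\Rightarrow\stack^m\Rightarrow\word$
for each state $q$. The system $\R$ contains the conversion rules, for
$b\in\{0,1\}$,
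\begin{align*}
\load\,[\,]&\to\nil, & \load\,(\hat b::y)&\to\cons_b\,(\load\,y),\\
\unload\,\nil&\to[\,], & \unload\,(\cons_b\,x)&\to\hat b::(\unload\,x),
\end{align*}
and the start rule
\[
\F\,\vec G\,y_1\cdots y_l\to
q_0\,\vec G\,(\load\,y_1)\cdots(\load\,y_l)\,\nil\cdots\nil .
\]
For each state $q$, it also contains the rules below for the instruction of
$q$. If this instruction acts on $x_j$, then for any state $p$ we abbreviate
$p\,\vec G\,x_1\cdots x_{j-1}\,t\,x_{j+1}\cdots x_m$ by $p[t]$.
\[
\begin{array}{l@{\qquad}l}
\text{push:} & q[x_j]\to q'[\cons_b\,x_j]\\[2pt]
\text{pop:} & q[\cons_0\,x_j]\to q^0[x_j],\qquad
              q[\cons_1\,x_j]\to q^1[x_j],\qquad
              q[\nil]\to q^\varepsilon[\nil]\\[2pt]
\text{call:} & q[x_j]\to q'[\load\,(G_i\,(\unload\,x_j))]\\[2pt]
\text{halt:} & q[x_j]\to\unload\,x_j
\end{array}
\]
The system is finite, and it is orthogonal because each state has a single
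instruction. Represent a configuration by its state applied to
$\Ora_1,\dots,\Ora_k$ and to its stacks, written with $\nil$, $\cons_0$ and
$\cons_1$. The start rule and the conversion rules produce the initial
configuration. Each instruction is then simulated in $\Rf$ by one of its
rules, followed by conversion and oracle steps. Hence $\F$ computes $\Psi$ in
$\R$.

\subsection{Interpreting States by Their Runs}

\begin{theorem}[Completeness]
In Theorem~\ref{thm:main}, (i) implies (ii).
\end{theorem}

\begin{proof}
It remains to find a polynomially bounded interpretation compatible with the
system $\R$ of Section~\ref{sec:rules}.

\emph{Data.} Let $\Sz_\bit=\Sz_\word=(\Nat,\ge)$. The symbols $\mathsf o$,
$\mathsf i$ and $[\,]$ get size $0$, and $\Js{::}(x,y)=x+y+1$. Let
$\Sz_\stack$ consist of the finite nonempty subsets of $W$, with $\supseteq$
as its order $\sqsupseteq$. For such a set $X$, let $\|X\|$ be the greatest
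length of a member. The four symbols for words, as well as $\nil$ and
$\cons_b$, get cost $0$, and
\begin{align*}
\Js{\nil}&=\{\varepsilon\}, &
\Js{\load}(n)&=W_{\le n}, & \Jc{\load}(n)&=n+1,\\
\Js{\cons_b}(X)&=bX, &
\Js{\unload}(X)&=\|X\|, & \Jc{\unload}(X)&=\|X\|+1,
\end{align*}
where $bX=\{bu : u\in X\}$. These maps are monotone. They orient the
conversion rules, since $W_{\le n+1}\supseteq bW_{\le n}$ and
$\|bX\|=\|X\|+1$.

\emph{States.} Let $\vec d$ and $\vec g$ be monotone cost and size functions
for $\vec G$, and put
\[
\omega(n)=n+3+\sum_i\bigl(d_i(n)+g_i(n)\bigr).
\]
A configuration whose longest stack has length $n$ has \emph{weight}
$\omega(n)$. The weight of a finite run is the sum of the weights of its
configurations. Given a state $q$ and $X_1,\dots,X_m\in\Sz_\stack$, consider
the $\vec g$-runs that start in $\{q\}\times X_1\times\dots\times X_m$ and end
at a halt instruction. The set of starting points is finite and nonempty, and
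so is the set of successors of any non-halting configuration. By (R1) and
K\H{o}nig's lemma, the set of these runs is finite and nonempty. We can
therefore define
\begin{align*}
\Js{q}(g_1,\dots,g_k,\vec X)
  &=\text{the greatest output length of such a run},\\
\Jc{q}(d_1,g_1,\dots,d_k,g_k,\vec X)
  &=\text{the greatest weight of such a run}.
\end{align*}
Both maps are monotone, since enlarging an argument removes no run and lowers
no weight.

\emph{Instruction rules.} Fix a valuation that gives $G_i$ the cost $d_i$ and
the size $g_i$, and gives $x_j$ the size $X_j$. In a halt rule, both sides
have size $\|X_j\|$, and the cost of the left-hand side is at least
$\omega(\|X_j\|)>\|X_j\|+1=\cost(\unload\,x_j)$.

Let $\ell\to r$ be a push, pop or call rule. Each side describes a set of
configurations, namely its state together with the product of the sizes of its
stack arguments. Every configuration described by $r$ is a successor of one
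described by $\ell$. For push and pop rules this is immediate. For a call
rule, the $j$th stack argument of $r$ has size $W_{\le g_i(\|X_j\|)}$, and we
choose the predecessor whose $j$th stack is a longest word of $X_j$.

Putting this predecessor in front turns any run counted for $r$ into a run
counted for $\ell$, with the same output and a greater weight. Hence
$\sz{\ell}\ge\sz{r}$ and $\cs{\ell}>\cs{r}$. This orients the push and pop
rules, where $\cost(r)=\cs{r}$. For a call rule, let $n=\|X_j\|$. The added
configuration weighs at least $\omega(n)$, so
\[
\cs{\ell}\;\ge\;\cs{r}+\omega(n)\;>\;
\cs{r}+\underbrace{(g_i(n)+1)}_{\load}+\underbrace{d_i(n)}_{G_i}
+\underbrace{(n+1)}_{\unload}\;=\;\cost(r).
\]

\emph{The main symbol.} For sizes $n_1,\dots,n_l$, let
$\vec X=(W_{\le n_1},\dots,W_{\le n_l},\{\varepsilon\},\dots,\{\varepsilon\})$
and define
\begin{align*}
\Js{\F}(g_1,\dots,g_k,\vec n)&=\Js{q_0}(g_1,\dots,g_k,\vec X),\\
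\Jc{\F}(d_1,g_1,\dots,d_k,g_k,\vec n)
  &=1+\sum_j(n_j+1)+\Jc{q_0}(d_1,g_1,\dots,d_k,g_k,\vec X).
\end{align*}
These maps are monotone, and they orient the start rule by construction. The
runs counted here start in initial configurations with $|w_j|\le n_j$. By
(R2), each has at most $Q(\vec g,\vec n)+1$ configurations, each of weight at
most $\omega(Q(\vec g,\vec n))$. Thus $\Jc{\F}$ is bounded by
\[
1+\sum_j(n_j+1)+\bigl(Q(\vec g,\vec n)+1\bigr)\cdot
\omega\bigl(Q(\vec g,\vec n)\bigr),
\]
which is a second-order polynomial in $\vec d$, $\vec g$ and $\vec n$. All
conditions of Definition~\ref{def:bounded} are met.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the characterization of $\BFF$ in~\cite{BDKV}, for all ranks,
from three lemmas: one on evaluation, one on first-order assignments and one
on replaying an oracle machine. Both directions use freedom that the
definitions already provide. Soundness chooses the cost of the oracles.
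Completeness chooses the interpretation of the auxiliary symbols, on which no
polynomial bound is imposed. Unlike the interpretation constructed
in~\cite{BDKV}, ours is given by finite maxima and not by closed formulas. It
would be interesting to know how far the size spaces and the auxiliary
interpretations can be restricted before completeness is lost.

\end{document}
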